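\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\KK}{K}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\coker}{coker}
\newcommand\VIC{\mathtt{VIC}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
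\newcommand\bbk{\Bbbk}
\newcommand\hGamma{\widehat{\Gamma}}

\title[Twisted homology of congruence subgroups]{A short proof of Putman's theorem on the twisted homology of congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Putman proved that for a ring $R$ of finite stable rank, $\GL_n(R)$ and its finite-index congruence subgroups have the same homology in a stable range, with polynomial coefficients of characteristic $0$. We give a short proof. It needs neither his twisted stability machine nor Harman's theorem on $\VIC(\Z)$-modules. It also removes a finite-dimensionality hypothesis, improves the range, and shows that the elementary group acts trivially in a range independent of the polynomial degree.
\end{abstract}

\maketitle

\section{Introduction}

Borel \cite{Borel1, Borel2} showed that in low degrees, the homology of $\SL_n(\Z)$ with coefficients in a rational representation agrees with that of any finite-index subgroup. For constant coefficients, Charney \cite{Charney} found an algebraic argument that applies to congruence subgroups over general rings, and Cohen \cite{Cohen} simplified it and adapted it to symplectic groups. The twisted case is the culminating theorem of Putman's paper \cite{PutmanTwisted}. This note gives a simpler proof of that theorem.

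\subsection{Polynomial VIC-modules}

Let $R$ be a ring, not necessarily commutative, and let $\bbk$ be a field. The category $\VIC(R)$ has as objects the finite-rank free right $R$-modules. A morphism is an injection together with a chosen complement to its image. A {\em $\VIC(R)$-module} over $\bbk$ is a functor $M$ from $\VIC(R)$ to $\bbk$-vector spaces. We write $M_n = M(R^n)$, which is a representation of $\GL_n(R)$. The {\em derived module} $DM$ is given by $DM(A) = \coker(M(A) \to M(A \oplus R))$.

\begin{definition}
Let $m \in \Z$. We call $M$ {\em polynomial of degree $-1$ starting at $m$} if $M_n = 0$ for $n \geq m$. For $d \geq 0$, we call $M$ {\em polynomial of degree $d$ starting at $m$} if morphisms whose source has rank at least $m$ induce injections, and $DM$ is polynomial of degree $d-1$ starting at $m-1$.
\end{definition}

Only two features of such an $M$ will matter. For $d \geq 0$ and $n \geq m$, we have an exact sequence of $\GL_n(R)$-representations
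\begin{equation}
\label{eqn:derived}
0 \longrightarrow M_n \longrightarrow M_{n+1} \longrightarrow (DM)_n \longrightarrow 0.
\end{equation}
Also, the copy of $\GL_t(R)$ on the last $t$ coordinates of $R^{n+t}$ fixes $M_n \subset M_{n+t}$ pointwise, since it fixes the standard morphism $R^n \to R^{n+t}$.

\subsection{Congruence subgroups}

For a two-sided ideal $\alpha$ of $R$, let $\GL_n(R,\alpha)$ be the kernel of $\GL_n(R) \to \GL_n(R/\alpha)$. Bass's condition $(\SR_r)$, where $r \geq 2$, is recalled in \S \ref{section:background}.

\begin{maintheorem}
\label{maintheorem:congruence}
Suppose that $R$ satisfies $(\SR_r)$, that $R/\alpha$ is finite, and that $\bbk$ has characteristic $0$. If $M$ is a $\VIC(R)$-module over $\bbk$ that is polynomial of degree $d \geq -1$ starting at $m \geq 0$, then
\[\HH_k(\GL_n(R,\alpha);M_n) \longrightarrow \HH_k(\GL_n(R);M_n)\]
is an isomorphism for $n \geq \max(m,2k+2d+r+1)$.
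\end{maintheorem}

Putman \cite[Theorem C]{PutmanTwisted} proved this for $n \geq \max(m,2k+2d+2r-1)$, assuming in addition that every $M_n$ is finite-dimensional. Since $r \geq 2$, Theorem \ref{maintheorem:congruence} contains his result.

\begin{remark}
Putman also treats $\SL_n(R)$ and the other subgroups cut out by $\KK_1$. These are covered by Theorem \ref{theorem:general} below.
\end{remark}

\subsection{Unipotent coefficients}

A linear operator $x$ is {\em unipotent} if $x-1$ is nilpotent. The main step toward Theorem \ref{maintheorem:congruence} concerns one representation of one group, and involves no polynomiality.

\begin{maintheorem}
\label{maintheorem:unipotent}
Let $R$, $\alpha$, and $\bbk$ be as in Theorem \ref{maintheorem:congruence}, and let $L$ be a $\bbk[\GL_n(R)]$-module on which all elementary matrices act unipotently. If $n \geq 2k+r+1$, then all elementary matrices act trivially on $\HH_k(\GL_n(R,\alpha);L)$.
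\end{maintheorem}

For arithmetic groups, ranges that are independent of the coefficients were obtained analytically by Li--Sun \cite{LiSun}. We have not seen Theorem \ref{maintheorem:unipotent} in the literature for general rings.

\begin{remark}
The range in Theorem \ref{maintheorem:congruence} has to depend on $d$. For $R = \Z$ and $\alpha = 3\Z$ and $M(A) = \bigwedge^d (A \otimes \Q)$, the map on $\HH_0$ is $\Q \to 0$ when $n = d \geq 1$.
\end{remark}

\subsection{The method}

Following Cohen, Putman lets the congruence subgroup act on the complex of all split partial bases, whose quotient is the corresponding complex over $R/\alpha$. To exploit the connectivity of that quotient, he must know that the twisted homology of a stabilizer is independent of the dimension of the simplex. For this he develops coefficient systems on semisimplicial sets, a vanishing theorem for them, and twisted stability for $\GL_n(R)$.

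We instead give the small group and the large group {\em different} complexes, chosen so that in the relevant dimensions both have the same simplex as quotient. The two spectral sequences then match term by term, and we study only the kernel of the map between them. By induction its lower rows are zero. We never need to know what the homology of a stabilizer is, so the coefficients can stay fixed throughout, and none of the tools above is required.

Two short arguments lead from Theorem \ref{maintheorem:unipotent} to Theorem \ref{maintheorem:congruence}. The first shows that elementary matrices act unipotently on $M_n$. In \cite{PutmanTwisted} this comes, for large $n$, from a superrigidity theorem of Harman \cite{Harman}; here it comes from a commutator identity. The second shows that homology vanishes in a range after twisting by a nontrivial character.

\subsection{Earlier work}

Besides textbook material, we quote three classical theorems: Bass's on unimodular vectors, Vaserstein's on $\KK_1$, and Charney's on the acyclicity of a simplicial complex. All three also underlie \cite{PutmanTwisted}, though there Charney's theorem is needed only in its absolute form, while we use her original version for an ideal.

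Several of our arguments adapt known ones. Charney's relative complex was applied to representation stability in \cite{PutmanCongruence}, and for constant coefficients Lemma \ref{lemma:acyclic} is essentially \cite[Proposition 5.4]{CMNR}. Lemma \ref{lemma:affine} is Charney's affine group argument, which Putman extended to unipotent coefficients. Proposition \ref{proposition:character} combines Dwyer's induction on the degree \cite{Dwyer}, the injectivity half of Quillen's stability argument, and the observation from \cite{PutmanTwisted} that $\KK_1$ can be made to act through spare coordinates. Twists by characters also appear in \cite{RWW}. What we believe to be new is the term-by-term comparison with fixed coefficients (Theorem \ref{theorem:elementary}) and the proof of Lemma \ref{lemma:unipotent}. We neither use nor reprove the stability theorems \cite[Theorems A and B]{PutmanTwisted}.

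\subsection{Outline}

The quoted results are stated in \S \ref{section:background} and \S \ref{section:complex}, and \S \ref{section:cubes} sets up the spectral sequence. Unipotence is the subject of \S \ref{section:unipotence}. We prove Theorem \ref{maintheorem:unipotent} in \S \ref{section:elementary} and Theorem \ref{maintheorem:congruence} in \S \ref{section:general}. From now on, $R$ satisfies $(\SR_r)$, all ideals are two-sided and may equal $R$, and $\bbk$ is a field of characteristic $0$.

\section{Background I: linear groups and group homology}
\label{section:background}

\subsection{Subgroups of the stable linear group}

Let $e_{ij}(a)$ be the elementary matrix with $(i,j)$-entry $a$. With $[x,y] = xyx^{-1}y^{-1}$, we have
\begin{equation}
\label{eqn:steinberg}
[e_{ij}(a),e_{j\ell}(b)] = e_{i\ell}(ab) \quad \text{for distinct $i,j,\ell$}.
\end{equation}
The elementary matrices generate $\EL_n(R)$, and $\EL_n(R,\alpha)$ is the normal closure in $\EL_n(R)$ of those with $a \in \alpha$. Dropping the subscript $n$ means taking the union over all $n$.

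\begin{definition}
A subgroup $\Lambda \subset \GL(R)$ has {\em level $\alpha$} if $\EL(R,\alpha) \subset \Lambda \subset \GL(R,\alpha)$.
\end{definition}

Thus $\Lambda$ has level $R$ exactly when it contains $\EL(R)$. The Whitehead lemma \cite[Lemmas 3.1 and 4.3]{Milnor} states that $[\GL(R),\GL(R,\alpha)] = \EL(R,\alpha)$. Hence a subgroup of level $\alpha$ is normal in $\GL(R)$, and $\GL(R)/\EL(R)$ is abelian.

For a finite set $S$ of positive integers, let $\Lambda_S$ consist of the elements of $\Lambda$ that agree with the identity matrix outside $S \times S$. Put $[n] = \{1,\ldots,n\}$ and $\Lambda_n = \Lambda_{[n]}$. If $\Lambda$ has level $\alpha$, then a permutation matrix conjugates $\Lambda_S$ to $\Lambda_{|S|}$.

\subsection{Stable rank}

Elements of $R^n$ are columns, and $b_1,\ldots,b_n$ is the standard basis. A column $v$ is {\em unimodular} if $\phi v = 1$ for some row $\phi$. Condition $(\SR_r)$ asks that whenever $n \geq r$ and $(c_1,\ldots,c_n)^t$ is unimodular, some column of the form $(c_1+a_1c_n,\ldots,c_{n-1}+a_{n-1}c_n)^t$ is unimodular.

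\begin{theorem}[{Bass \cite[Theorem V.3.3]{Bass}}]
\label{theorem:bass}
For $n \geq r$, every unimodular $v \in R^n$ with $v \equiv b_i \pmod{\alpha}$ lies in the $\EL_n(R,\alpha)$-orbit of $b_i$.
\end{theorem}

\begin{theorem}[Vaserstein \cite{Vaserstein}]
\label{theorem:vaserstein}
For $n \geq r$, we have $\EL(R) \cap \GL_n(R) = \EL_n(R)$.
\end{theorem}

\subsection{Conjugation and transfer}

Let $L$ be a $\bbk[G]$-module and let $\Lambda$ be a subgroup of $G$. Each $g \in G$ induces a map $\HH_q(\Lambda;L) \to \HH_q(g\Lambda g^{-1};L)$, compatibly with inclusions of subgroups. We use the following facts from \cite[\S III.8--III.10]{Brown}.
\begin{itemize}
\item[(H1)] If $g \in \Lambda$, this map is the identity. If $g$ centralizes $\Lambda$, it is induced by the $\Lambda$-module automorphism $g\colon L \to L$.
\item[(H2)] If $\Lambda$ is normal of finite index, then $\HH_q(\Lambda;L) \to \HH_q(G;L)$ is the projection onto the $G/\Lambda$-coinvariants. It is therefore surjective, and its kernel contains no nonzero $G$-invariant vector.
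\end{itemize}

\section{Background II: Charney's complex}
\label{section:complex}

\subsection{Definition and acyclicity}

Define a simplicial complex $X_n(R,\alpha)$ as follows.
\begin{itemize}
\item A vertex is a triple $(i,v,\phi)$ consisting of a {\em label} $i \in [n]$, a column $v \equiv b_i \pmod{\alpha}$, and a row $\phi \equiv b_i^t \pmod{\alpha}$, such that $\phi v = 1$.
\item A set of vertices is a simplex if any two distinct members $(i,v,\phi)$ and $(i',v',\phi')$ satisfy $i \neq i'$ and $\phi v' = \phi' v = 0$.
\end{itemize}
The group $\GL_n(R,\alpha)$ acts by $g \cdot (i,v,\phi) = (i,gv,\phi g^{-1})$.

\begin{theorem}[{Charney \cite[Theorem 3.5]{Charney}}]
\label{theorem:charney}
If $n \geq 2k+r+1$, then the reduced homology of $X_n(R,\alpha)$ vanishes in degrees at most $k$.
\end{theorem}

For $\alpha \neq R$ the labels are redundant, and the theorem is recorded in this form in \cite[\S 3]{PutmanCongruence}, where $r$ is written $d+2$. The case $\alpha = R$ is an instance of this one. Indeed,
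\[X_n(R,R) = X_n(R \times \mathbb{F}_2,\,R \times 0),\]
and $R \times \mathbb{F}_2$ satisfies $(\SR_r)$ because both factors do.

\subsection{Orbits}

For $T \subset [n]$, let $\sigma_T$ be the simplex $\{(i,b_i,b_i^t) \mid i \in T\}$. If $\Lambda$ has level $\alpha$, then the $\Lambda_n$-stabilizer of $\sigma_T$ is $\Lambda_{[n] \setminus T}$. The following is standard.

\begin{lemma}
\label{lemma:transitive}
If $|T| \leq n-r+1$, then every simplex of $X_n(R,\alpha)$ with label set $T$ lies in the $\EL_n(R,\alpha)$-orbit of $\sigma_T$.
\end{lemma}
\begin{proof}
We induct on $|T|$, the empty case being trivial. Pick a vertex $(i,v,\phi)$ of the simplex. Since $n \geq r$, Theorem \ref{theorem:bass} lets us assume that $v = b_i$. Then $\phi = b_i^t + \sum_{j \neq i} a_j b_j^t$ with $a_j \in \alpha$, and $\prod_{j \neq i} e_{ij}(a_j)$ carries this vertex to $(i,b_i,b_i^t)$. The other vertices now form a simplex in the copy of $X_{n-1}(R,\alpha)$ on the coordinates $[n] \setminus \{i\}$, where the inductive hypothesis applies.
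\end{proof}

Taking $T = \{N\}$ in $X_N(R,\alpha)$ shows that $\Lambda_N = \EL_N(R,\alpha) \cdot \Lambda_{N-1}$ for $N \geq r$. Therefore
\begin{equation}
\label{eqn:surjective}
\Lambda = \EL(R,\alpha) \cdot \Lambda_n \quad \text{if $\Lambda$ has level $\alpha$ and $n \geq r$}.
\end{equation}

\section{Cubes of subgroups}
\label{section:cubes}

\subsection{Cubes}

An {\em $n$-cube} $C$ is a functor from the poset of subsets of $[n]$ to nonnegatively graded chain complexes over $\bbk$. It determines a double complex whose $p$-th column is
\[\bigoplus_{|T| = p} C([n] \setminus T).\]
The horizontal differential is the alternating sum of the maps given by deleting one element from the ordered set $T$. Write $\Tot C$ for the total complex, and set $F_q(S) = \HH_q(C(S))$. There is a spectral sequence
\[E^1_{pq} = \bigoplus_{|T|=p} F_q([n] \setminus T) \Longrightarrow \HH_{p+q}(\Tot C),\]
whose $k$-th row ends with
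\begin{equation}
\label{eqn:row}
\bigoplus_{i<j} F_k([n] \setminus \{i,j\}) \longrightarrow \bigoplus_i F_k([n] \setminus \{i\}) \longrightarrow F_k([n]) \longrightarrow 0.
\end{equation}

\begin{lemma}
\label{lemma:row}
Let $p \in \{0,1\}$. Assume that $\HH_{k+p}(\Tot C) = 0$, and that $F_q(S) = 0$ whenever $q<k$ and $|S| \geq n-p-2(k-q)$. Then \eqref{eqn:row} is exact at $E^1_{pk}$.
\end{lemma}
\begin{proof}
Let $s \geq 2$. The differential $d^s$ leaving position $(p,k)$ lands in a negative column. The one entering it starts at $(p+s,k-s+1)$, and the $E^1$-term there is zero since $n-p-s \geq n-p-2(s-1)$. Thus $E^2_{pk} = E^{\infty}_{pk} = 0$.
\end{proof}

\subsection{The cube of a linear group}

Fix a resolution $P_{\bullet}$ of $\bbk$ by free right $\bbk[\GL(R)]$-modules. For $\Lambda \subset \GL(R)$ and a $\bbk[\Lambda_n]$-module $L$, define an $n$-cube by
\[C_{\Lambda,L}(S) = P_{\bullet} \otimes_{\Lambda_S} L.\]
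Its homology at $S$ is $\HH_{\ast}(\Lambda_S;L)$. The coefficients do not vary with $S$.

\begin{lemma}
\label{lemma:acyclic}
Suppose that $\Lambda$ has level $\alpha$, that $k \geq 0$, and that $n \geq 2k+r+1$. Then $\HH_j(\Tot C_{\Lambda,L}) = 0$ for all $j \leq k+1$ and all $L$.
\end{lemma}
\begin{proof}
The $q$-th row of the double complex is $P_q \otimes_{\Lambda_n} (K_{\bullet} \otimes_{\bbk} L)$, where
\[K_p = \bigoplus_{|T|=p} \bbk[\Lambda_n/\Lambda_{[n] \setminus T}].\]
Order the vertices of each simplex of $X_n(R,\alpha)$ by their labels. For $p \leq n-r+1$, Lemma \ref{lemma:transitive} identifies $K_p$ with the augmented simplicial $(p-1)$-chains of $X_n(R,\alpha)$, compatibly with the differentials. This covers all $p \leq k+2$, so $K_{\bullet}$ is exact in degrees $p \leq k+1$ by Theorem \ref{theorem:charney}. Since $P_q$ is free over $\bbk[\Lambda_n]$, every row is exact in those degrees, and hence so is the total complex.
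\end{proof}

\section{Unipotence}
\label{section:unipotence}

\subsection{Polynomial modules are unipotent}

\begin{lemma}
\label{lemma:unipotent}
Let $M$ be polynomial of degree $d$ starting at $m$, and let $n \geq m$. Then every elementary matrix $x \in \GL_n(R)$ acts unipotently on $M_n$.
\end{lemma}
\begin{proof}
We induct on $d$. For $d = -1$ we have $M_n = 0$, so let $d \geq 0$. By \eqref{eqn:derived} we are free to increase $n$, so assume that $n-2 \geq \max(m,2)$. After conjugating, $x = e_{12}(a)$.

The successive quotients of $M_{n-2} \subset M_{n-1} \subset M_n$ are $(DM)_{n-2}$ and $(DM)_{n-1}$, and $x$ is unipotent on both by induction. Hence for some $c$, the subspace $W = (x-1)^c M_n$ lies in $M_{n-2}$. In particular, $e_{n-1,n}(a)$ acts trivially on $W$.

The centralizer $Z$ of $x$ in $\GL_n(R)$ preserves $W$, and the kernel of its action on $W$ is normal in $Z$. By \eqref{eqn:steinberg},
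\[x = \big[\,[e_{1,n-1}(1),\,e_{n-1,n}(a)],\ e_{n,2}(1)\,\big].\]
All three matrices on the right lie in $Z$, and the middle one lies in the kernel. Thus $x$ acts trivially on $W$, and $(x-1)^{c+1} M_n = 0$.
\end{proof}

\subsection{Stabilized classes are invariant}

\begin{lemma}
\label{lemma:affine}
Let $\Gamma$ have level $\alpha$, put $\hGamma = \EL(R) \cdot \Gamma$, and assume that $\Gamma_n$ has finite index in $\hGamma_n$. Let $L$ be a $\bbk[\hGamma_n]$-module on which elementary matrices act unipotently. Then for $S = [n] \setminus \{i\}$ with $i \in [n]$, the group $\EL_n(R)$ fixes the image of $\HH_k(\Gamma_S;L) \to \HH_k(\Gamma_n;L)$ pointwise.
\end{lemma}
\begin{proof}
By \eqref{eqn:steinberg}, the group $\EL_n(R)$ is generated by the two abelian subgroups
\[\langle e_{ij}(a) \mid j \in S,\ a \in R \rangle \quad \text{and} \quad \langle e_{ji}(a) \mid j \in S,\ a \in R \rangle.\]
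Let $A$ be either one, and let $A' = A \cap \Gamma$, which has finite index in $A$. Both $A$ and $A'$ are normalized by $\Gamma_S$.

By (H1), an elementary matrix in $A$ acts on $\HH_q(A';L)$ unipotently and with finite order. In characteristic $0$ such an operator is the identity. By (H2), the map $\HH_q(A';L) \to \HH_q(A;L)$ is therefore an isomorphism for all $q$. Comparing Hochschild--Serre spectral sequences, we see that
\[\HH_k(A' \rtimes \Gamma_S;L) \longrightarrow \HH_k(A \rtimes \Gamma_S;L)\]
is an isomorphism. The group $A' \rtimes \Gamma_S = (A \rtimes \Gamma_S) \cap \Gamma$ is normalized by $A$, and this isomorphism is $A$-equivariant. Since $A$ acts trivially on the target by (H1), it acts trivially on the source. The map in the lemma factors through the $A$-equivariant map $\HH_k(A' \rtimes \Gamma_S;L) \to \HH_k(\Gamma_n;L)$, so $A$ fixes its image.
\end{proof}

\section{Congruence subgroups I: adding the elementary matrices}
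\label{section:elementary}

By (H1), Theorem \ref{maintheorem:unipotent} follows from the case $\Gamma = \GL(R,\alpha)$ of the next result.

\begin{theorem}
\label{theorem:elementary}
Let $\Gamma$ have level $\alpha$, put $\hGamma = \EL(R) \cdot \Gamma$, and assume that $\Gamma_n$ has finite index in $\hGamma_n$ for every $n$. Let $n \geq 2k+r+1$, and let $L$ be a $\bbk[\hGamma_n]$-module on which elementary matrices act unipotently. Then $\HH_k(\Gamma_n;L) \to \HH_k(\hGamma_n;L)$ is an isomorphism.
\end{theorem}
\begin{proof}
Let $k \geq 0$, and assume the theorem in all degrees less than $k$, for all $n$ and $L$. Define an $n$-cube $C$ by the exact sequence
\[0 \longrightarrow C \longrightarrow C_{\Gamma,L} \longrightarrow C_{\hGamma,L} \longrightarrow 0.\]
The right-hand map is surjective on homology by (H2), so the homology of $C(S)$ is
\[F_q(S) = \ker\big(\HH_q(\Gamma_S;L) \to \HH_q(\hGamma_S;L)\big).\]
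Our task is to show that $F_k([n]) = 0$.

Lemma \ref{lemma:acyclic} applies both to $\Gamma$, which has level $\alpha$, and to $\hGamma$, which has level $R$. The outer terms of the exact sequence
\[\HH_{k+1}(\Tot C_{\hGamma,L}) \longrightarrow \HH_k(\Tot C) \longrightarrow \HH_k(\Tot C_{\Gamma,L})\]
thus vanish, so the middle one does too. If $q<k$ and $|S| \geq n-2(k-q)$, then $|S| \geq 2q+r+1$, so $F_q(S) = 0$ by induction (after renumbering the coordinates in $S$). Lemma \ref{lemma:row} with $p=0$ now says that $F_k([n])$ is spanned by the images of the $F_k([n] \setminus \{i\})$. By Lemma \ref{lemma:affine}, it is fixed pointwise by $\EL_n(R)$.

By \eqref{eqn:surjective} we have $\hGamma = \EL(R) \cdot \Gamma_n$, so Theorem \ref{theorem:vaserstein} gives $\hGamma_n = \EL_n(R) \cdot \Gamma_n$. Hence every vector of $F_k([n])$ is $\hGamma_n$-invariant, and $F_k([n]) = 0$ by (H2).
\end{proof}

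\section{Congruence subgroups II: the abelian quotient}
\label{section:general}

\subsection{Twisting by a character}

Since $\GL(R)/\hGamma$ is abelian, what remains is a statement about characters. We write $\chi$ both for a character and for its one-dimensional representation.

\begin{proposition}
\label{proposition:character}
Let $G \subset \GL(R)$ contain $\EL(R)$, and let $\chi\colon G \to \bbk^{\times}$ be a nontrivial homomorphism. If $M$ is polynomial of degree $d$ starting at $m \in \Z$, then
\[\HH_k(G_n;M_N \otimes \chi) = 0 \quad \text{for $n \geq 2k+2d+r$ and $N \geq \max(n,m)$}.\]
\end{proposition}
\begin{proof}
We induct on $d$, and for fixed $d$ on $k$. The coefficients vanish when $d=-1$, so let $d,k \geq 0$. Put $n_0 = 2k+2d+r$, and for $S \subset [N]$ write
\[F^N_q(S) = \HH_q(G_S;M_N \otimes \chi).\]
By a {\em rotation} we mean the image in $\GL(R)$ of an integral signed permutation matrix of determinant $1$. Rotations lie in $\EL(R)$, on which $\chi$ is trivial by \eqref{eqn:steinberg}. Conjugation by rotations lets us permute the coordinates in $[N]$ at will.

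\begin{step}
\label{step:coefficients}
For $N \geq \max(n,m)$, the map $F_k^N([n]) \to F_k^{N+1}([n])$ is injective if $n \geq n_0$ and surjective if $n \geq n_0-2$.
\end{step}

By \eqref{eqn:derived}, this map lies in a long exact sequence between $\HH_{k+1}(G_n;(DM)_N \otimes \chi)$ and $\HH_k(G_n;(DM)_N \otimes \chi)$. By induction on $d$, the first vanishes for $n \geq n_0$ and the second for $n \geq n_0-2$.

\begin{step}
\label{step:centralizer}
Let $S,T \subset [N]$ be disjoint, with $|S| \geq n_0-2$ and $N-|T| \geq m$. Then each $g \in G_T$ acts on $F^N_k(S)$ as the scalar $\chi(g)$.
\end{step}

We may assume that $S$ is an initial segment of $[N]$ and $T$ is a final one. By Step \ref{step:coefficients}, the map $F_k^{N-|T|}(S) \to F_k^N(S)$ is surjective. The element $g$ centralizes $G_S$ and acts on the submodule $M_{N-|T|} \otimes \chi$ as $\chi(g)$, so the step follows from (H1).

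\begin{step}
\label{step:injective}
For $n \geq n_0$ and $N \geq \max(n+1,m+2)$, the map $F_k^N([n]) \to F_k^N([n+1])$ is injective.
\end{step}

Consider the $(n+1)$-cube $C_{G,M_N \otimes \chi}$. Since $n+1 \geq 2k+r+1$, its total homology vanishes in degree $k+1$ by Lemma \ref{lemma:acyclic}. By induction on $k$, we have $F_q^N(S) = 0$ for $q<k$ and $|S| \geq n-2(k-q)$. Lemma \ref{lemma:row} with $p=1$ therefore gives an exact sequence
\[\bigoplus_{i<j} F^N_k([n+1] \setminus \{i,j\}) \stackrel{\partial}{\longrightarrow} \bigoplus_i F^N_k([n+1] \setminus \{i\}) \longrightarrow F^N_k([n+1]).\]
Choose rotations $w_i \in G_{n+1}$ with $w_i b_i = b_{n+1}$ and $w_{n+1} = 1$. Letting $w_i$ act on the $i$-th summand, we obtain a map $\rho$ from the middle term to $F_k^N([n])$. It is the identity on the last summand, so it suffices to check that $\rho \circ \partial = 0$. In other words, we must check that $w_i$ and $w_j$ induce the same map
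\[F_k^N([n+1] \setminus \{i,j\}) \longrightarrow F_k^N([n]).\]
Let $\tau \in G_{\{i,j\}}$ be the rotation with $\tau b_i = b_j$ and $\tau b_j = -b_i$. The rotation $h = w_j \tau w_i^{-1}$ fixes $b_{n+1}$, so it lies in $G_n$. Now $\tau$ acts trivially on the source by Step \ref{step:centralizer}, and $h$ acts trivially on the target by (H1). Since $w_j \tau = h w_i$, the two maps agree.

\begin{step}
For $n \geq n_0$ and $N \geq \max(n,m)$, we have $F_k^N([n]) = 0$.
\end{step}

Conjugating an element outside $\ker(\chi)$ by a rotation, we find $t \geq 2$ and $g \in G_{\{n+1,\ldots,n+t\}}$ with $\chi(g) \neq 1$. By the injectivity in Step \ref{step:coefficients}, we may assume that $N \geq \max(n,m)+t$. By Step \ref{step:injective}, the $g$-equivariant map $F_k^N([n]) \to F_k^N([n+t])$ is then injective. But $g$ acts on its source as $\chi(g)$ by Step \ref{step:centralizer}, and on its target as $1$ by (H1). The source must be zero.
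\end{proof}

\subsection{The main theorem}

Theorem \ref{maintheorem:congruence} is the case $\Gamma = \GL(R,\alpha)$ and $G = \GL(R)$ of the following.

\begin{theorem}
\label{theorem:general}
Let $\Gamma \subset G \subset \GL(R)$, where $\Gamma$ has level $\alpha$ and $G$ contains $\EL(R)$. Assume that $\Gamma_n$ has finite index in $G_n$ for every $n$. If $M$ is polynomial of degree $d \geq -1$ starting at $m \geq 0$, then
\[\HH_k(\Gamma_n;M_n) \longrightarrow \HH_k(G_n;M_n)\]
is an isomorphism for $n \geq \max(m,2k+2d+r+1)$.
\end{theorem}
\begin{proof}
Both sides vanish if $d=-1$, so let $d \geq 0$. Extending scalars, we may assume that $\bbk$ is algebraically closed. With $\hGamma = \EL(R) \cdot \Gamma$, our map factors as
\[\HH_k(\Gamma_n;M_n) \longrightarrow \HH_k(\hGamma_n;M_n) \longrightarrow \HH_k(G_n;M_n).\]
The first arrow is an isomorphism by Lemma \ref{lemma:unipotent} and Theorem \ref{theorem:elementary}.

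Applying \eqref{eqn:surjective} to $G$ shows that $G/\hGamma = G_n/\hGamma_n$, so this abelian group is finite. Its regular representation is the sum of its characters $\chi$, and Shapiro's lemma gives
\[\HH_k(\hGamma_n;M_n) \cong \HH_k(G_n;M_n \otimes \bbk[G/\hGamma]) \cong \bigoplus_{\chi} \HH_k(G_n;M_n \otimes \chi).\]
The second arrow is the projection onto the summand with $\chi = 1$. All other summands vanish by Proposition \ref{proposition:character}.
\end{proof}

\begin{remark}
This also contains \cite[Theorem 14.3]{PutmanTwisted}. There $R/\alpha$ is finite, and $G$ and $\Gamma$ are the preimages of subgroups $\mathcal{K} \subset \KK_1(R)$ and $\mathcal{K}' \subset \KK_1(R,\alpha)$. The natural map $f\colon \KK_1(R,\alpha) \to \KK_1(R)$ is assumed to take $\mathcal{K}'$ to a finite-index subgroup of $\mathcal{K}$. The kernel of $f$ is a quotient of the finite group $\KK_2(R/\alpha)$ by \cite[Theorem 6.2]{Milnor}, so
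\[(G \cap \GL(R,\alpha))/\Gamma = f^{-1}(\mathcal{K})/\mathcal{K}'\]
is finite. As $\GL_n(R/\alpha)$ is finite too, $\Gamma_n$ has finite index in $G_n$ for every $n$.
\end{remark}

\end{document}
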